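\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assum}[thm]{Assumption}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title[A Short Proof of a Law of Iterated Logarithm]{A Short Proof of the Law of Iterated Logarithm on Lamplighter Diagonal Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Law of Iterated Logarithm of Amir and Blachar for random walks on the diagonal products of Brieussel and Zheng. We bound the distance $|W_n|$ from below in terms of the maximal local time of the underlying walk on $\Z$, and from above in terms of its range. The theorem then follows from the classical laws for these two quantities. No super-diffusivity condition is needed: for every speed function $f$ realized by the construction in the expander case, almost surely
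$$0<\limsup\frac{|W_n|}{\log\log n\, f(n/\log\log n)}<\infty$$
and
$$0<\liminf\frac{|W_n|\log\log n}{f(n\log\log n)}<\infty.$$
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $W_n$ with symmetric, finitely supported steps on a finitely generated group, and write $|W_n|$ for its word length. Two basic questions are how large $|W_n|$ is on average, and how far it strays above and below this average along a single trajectory. For lamplighter diagonal products, the first question was answered by Brieussel and Zheng \cite{BZ} and the second by Amir and Blachar \cite{AB}. The purpose of this paper is to give a short proof of the latter result, in a slightly stronger form.

\subsection{The expected distance}
The function $\E|W_n|$ is called the \textbf{speed} of the walk. It is at most linear, and Lee and Peres \cite{LP} showed that it is at least of order $\sqrt n$ when the steps generate an infinite group. Intermediate exponents were first found by Erschler \cite{Er}, and Amir and Vir\'ag \cite{AV} realized all exponents in $[\frac34,1)$.

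Call a continuous function $f\colon[1,\infty)\to[1,\infty)$ \textbf{admissible} if $f(1)=1$ and both $f(x)/\sqrt x$ and $x/f(x)$ are non-decreasing. For each admissible $f$, Brieussel and Zheng \cite{BZ} built a diagonal product $\Delta$ of lamplighter groups, with expanders as lamp groups, on which the speed is of order $f(n)$.

\subsection{The Law of Iterated Logarithm}
For the simple random walk on $\Z$, the largest and smallest orders of the maximal displacement were found by Khintchine \cite{Kh} and Chung \cite{Ch}. The corresponding laws for the maximal local time are due to Kesten \cite{Ke}. On groups, Laws of Iterated Logarithm were proved by Hebisch and Saloff-Coste \cite{HS} in the case of polynomial growth, by Revelle \cite{Re} for wreath products over $\Z$, and by Thompson \cite{Th} for some polycyclic and metabelian groups. See also the recent concentration inequalities of Brieussel, Tessera and Zheng \cite{BTZ}.

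Amir and Blachar \cite{AB} determined both extreme orders of $|W_n|$ on $\Delta$. Their proof rests on tail bounds for the total, maximal and truncated numbers of long excursions of a walk on $\Z$. These are obtained from induced walks on sublattices, a coupling with Brownian local time and the reflection principle, with separate arguments for the $\limsup$ and the $\liminf$. We replace this analysis by a single second moment estimate.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $f$ be admissible, let $\Delta$ be the diagonal product of \cite{BZ} with speed of order $f$ (in the expander case), and let $W_n$ be the switch-walk-switch random walk on $\Delta$. Then almost surely
$$0<\limsup_{n\to\infty}\frac{|W_n|}{\log\log n\, f\left(\frac{n}{\log\log n}\right)}<\infty$$
and
$$0<\liminf_{n\to\infty}\frac{|W_n|}{\frac{1}{\log\log n}f\left(n\log\log n\right)}<\infty.$$
\end{thm}

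This contains \cite[Theorem 1.3]{AB}. There the first assertion is proved when $\frac{f(x)}{\sqrt x\log\log\log x}$ is non-decreasing, and the second when $\frac{f(x)}{\sqrt x(\log\log x)^{1+\varepsilon}}$ is non-decreasing for some $\varepsilon>0$.

All four inequalities come from one comparison, valid at all large times. The walk $W_n$ projects to a simple random walk $S_n$ on $\Z$. Denote the size of its range, its local times and its maximal local time by
\begin{gather*}
R_n=|\set{S_0,\dots,S_n}|,\\
L(x,n)=|\set{0\le t\le n: S_t=x}|,\qquad L(n)=\max_{x\in\Z}L(x,n).
\end{gather*}

\begin{thm}\label{thm:compare}
In the setting of Theorem~\ref{thm:main}, put $\varphi(u)=f(u^2)/u^2$. There are constants $c,C>0$ such that almost surely, for all large $n$,
$$c\,n\,\varphi\big(L(n)\big)\le|W_n|\le C\,n\,\varphi\left(\frac{n}{R_n}\right).$$
\end{thm}

\begin{exmpl}
For $f(x)=x^\beta$ with $\frac12\le\beta\le1$, this reads
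$$c\,n\,L(n)^{2\beta-2}\le|W_n|\le C\,n^{2\beta-1}R_n^{2-2\beta},$$
and the extreme orders of $|W_n|$ are $n^\beta(\log\log n)^{\pm(1-\beta)}$.
\end{exmpl}

\begin{rem}
Apart from textbook facts, we quote only the construction and a deterministic word length estimate from \cite{BZ}, and the laws of Khintchine and Chung. All of these are also used in \cite{AB}.

The symbols $\lesssim$, $\gtrsim$ and $\simeq$ hide positive deterministic constants, which may depend on $f$ and $\Delta$ but on nothing else.
\end{rem}

\section{Diagonal Products and Their Speed Functions}\label{sec:groups}

This section collects what we need from \cite{BZ}, mostly in the notation of \cite{AB}.

\subsection{The groups}
Fix nontrivial finite groups $A$ and $B$. The construction has finitely or infinitely many \textbf{layers} $s=0,1,\dots$. Layer $s$ comes with an integer $k_s$, a parameter $l_s\ge1$, and a group $\Gamma_s$ generated by copies $A(s)$ and $B(s)$ of $A$ and $B$. Lengths in $\Gamma_s$ refer to the generating set $A(s)\cup B(s)$. The \textbf{diagonal product} $\Delta$ is the subgroup of $\prod_s(\Gamma_s\wr\Z)$ generated by
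$$\tau=\big((e,1)\big)_s,\qquad \alpha_a=\big((a(s)\delta_0,0)\big)_s,\qquad \beta_b=\big((b(s)\delta_{k_s},0)\big)_s$$
for $a\in A$ and $b\in B$. A step of $W_n$ is $\alpha_a\beta_b\tau^{\pm1}\alpha_{a'}\beta_{b'}$, where $a,b,a',b'$ and the sign are independent and uniform.

Let $X_t^{(s)}$ be the random walk on $\Gamma_s$ with the symmetric step distribution $U_{A(s)}*U_{B(s)}*U_{A(s)}$, where $U$ denotes the uniform measure. The group that \cite{BZ} associates with $f$ in the expander case has the following properties (see Sections 2 and 3 and Corollary B.3 there). Our proofs apply to any diagonal product that has them.

\begin{assum}\label{assum}
There are constants $m_0>1$ and $\sigma,c_0,C_0>0$ such that:
\begin{enumerate}
\item $k_0=0$, $\Gamma_0=A\times B$, and the quotient of each $\Gamma_s$ by the normal closure of $[A(s),B(s)]$ is $A\times B$;
\item $k_{s+1}>2k_s$, $l_{s+1}\ge m_0l_s$ and $\diam(\Gamma_s)\le C_0l_s$;
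\item $\E|X_t^{(s)}|\ge\sigma t$ for all integers $0\le t\le c_0l_s$;
\item $f(x)\simeq\sqrt x\,l_s+x/k_{s+1}$ for $x\ge1$ with $(k_sl_s)^2\le x<(k_{s+1}l_{s+1})^2$.
\end{enumerate}
If there is a last layer $s$, we read $k_{s+1}=l_{s+1}=\infty$, and for $s\ge1$ we also allow $l_s=\infty$.
\end{assum}

We may assume that layer $1$ exists. Otherwise we add it, with $\Gamma_1=A\times B$, $k_1=1$ and $l_1=m_0l_0$. This layer only repeats layer $0$ with the $B$-lamps shifted, so the group is unchanged, and the assumption still holds with other constants.

\subsection{The speed function}
With the convention $u/k_0=\infty$, define
$$g(u)=\max_s\min\set{l_s,\frac{u}{k_s}}\ge1.$$
If $k_rl_r\le u<k_{r+1}l_{r+1}$, the minimum equals $l_s$ for $s\le r$ and $u/k_s$ for $s>r$. By geometric growth, both the maximum and the sum of these terms are of order $l_r+u/k_{r+1}$. Hence, for $u\ge1$,
\begin{equation}\label{eq:g}
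g(u)\simeq\sum_s\min\set{l_s,\frac{u}{k_s}}\simeq\frac{f(u^2)}{u}=u\,\varphi(u).
\end{equation}

\subsection{Excursions and lamps}
An \textbf{excursion from $x$} is the part of the trajectory $S=(S_t)_{t\ge0}$ between two consecutive visits to $x$. For $k\ge1$, it is a \textbf{$k$-excursion} if it visits $x-k$. Let $T(k,x,n)$ count the $k$-excursions from $x$ completed by time $n$.

For $s,n\ge1$, let $F_s(x,n)\in\Gamma_s$ be the lamp of $W_n$ at site $x$ in layer $s$. It is multiplied by fresh uniform elements of $A(s)$ when the walker is at $x$, and of $B(s)$ when the walker is at $x-k_s$. Thus, given $S$, the lamps of layer $s$ are independent. Consecutive factors from the same subgroup merge into one uniform factor. So, writing $T=T(k_s,x,n)$,
\begin{equation}\label{eq:lamp-upper}
|F_s(x,n)|\le\min\set{2T+3,\,C_0l_s}.
\end{equation}
For the same reason, if $T\ge1$ then, given $S$,
\begin{equation}\label{eq:lamp-law}
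F_s(x,n)\ \text{ has the law of }\ b\,X_T^{(s)}\,b',
\end{equation}
where the three factors are independent and each of $b,b'$ is either trivial or uniform in $B(s)$.

\subsection{The word metric}
In a given layer, a generator of $\Delta$ changes at most one lamp, by one letter. Therefore, for each $s\ge1$,
\begin{equation}\label{eq:metric-lower}
|W_n|\ge\sum_{x\in\Z}|F_s(x,n)|.
\end{equation}
For the opposite direction, let $\mathcal I_s$ be a partition of $\Z$ into intervals of $h_s=\ceil{k_s/3}$ sites, and put
$$E_s(n)=k_s\sum_{I\in\mathcal I_s}\max_{x\in I}|F_s(x,n)|.$$

\begin{prop}[{\cite[Section 2.2, Proposition 2.14]{BZ}}]\label{prop:metric}
For every realization of the walk and every $n\ge1$,
$$|W_n|\lesssim R_n+\sum_{s\ge1:\ k_s\le R_n}\big(R_n+E_s(n)\big).$$
\end{prop}

This combines Proposition 2.14 of \cite{BZ} with the single layer estimate that precedes it. The intervals used there have length $k_s/2$. Each of ours meets at most two of them, so the change costs at most a factor of~$2$.

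\section{Sketch of the proof}

An excursion is a $k$-excursion with probability $\frac1{2k}$. A site with local time $u$ should therefore carry a lamp of length about $\min\set{l_s,u/k_s}$ in layer $s$. By \eqref{eq:g}, it should contribute about $u\varphi(u)$ to the distance, that is, $\varphi(u)$ for each visit. Since $\varphi$ is non-increasing and no local time exceeds $L(n)$, the total should be at least $n\varphi(L(n))$. By concavity of $u\mapsto\min\set{l_s,u/k_s}$, the total is largest when the visits are spread evenly over the range, which gives $n\varphi(n/R_n)$.

To make this rigorous, we show in Section~\ref{sec:excursions} that replacing $T(k_s,x,n)$ by $L(x,n)/(2k_s)$ at all sites causes a total error of at most $n/(4k_s)+Ks^5k_s$, for a finite random $K$. The first term is at most half of the sum being approximated. The second is harmless, because $s^5$ is polynomial in $s$ while $k_s$ and $l_s$ grow exponentially. Measuring the loss in terms of $s$, and not of $n$, is what makes extra conditions on $f$ unnecessary.

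Section~\ref{sec:distance} proves Theorem~\ref{thm:compare}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Appendix~\ref{app} contains proofs of the classical facts about $L(n)$ that we use.

\section{The number of $k$-excursions}\label{sec:excursions}

We first record how the range and the maximal local time behave. Write
$$\psi_+(n)=\sqrt{n\log\log n},\qquad \psi_-(n)=\sqrt{\frac{n}{\log\log n}}.$$

\begin{prop}\label{prop:classical}
Let $Z_n$ denote either $R_n$ or $L(n)$. Then:
\begin{enumerate}
\item $\E Z_n\lesssim\sqrt n$ for all $n\ge1$;
\item almost surely, $Z_n\lesssim\psi_+(n)$ for all large $n$;
\item almost surely, $Z_n\lesssim\psi_-(n)$ for infinitely many $n$.
\end{enumerate}
\end{prop}

For the range, note that $R_n\le2S_n^*+1$, where $S_n^*=\max_{t\le n}|S_t|$. The three statements then follow from Doob's inequality, Khintchine's law $\limsup S_n^*/\psi_+(n)=\sqrt2$ \cite{Kh}, and Chung's law $\liminf S_n^*/\psi_-(n)=\pi/\sqrt8$ \cite{Ch}. For $L(n)$, see Appendix~\ref{app}.

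The next proposition is our only estimate on excursions.

\begin{prop}\label{prop:key}
Let $(k_s)_{s\ge1}$ be any sequence of positive integers. Almost surely there is a finite $K\ge1$ such that for all $s,n\ge1$,
\begin{equation}\label{eq:key}
R_n+L(n)+\sum_{x\in\Z}\left|T(k_s,x,n)-\frac{L(x,n)}{2k_s}\right|\le\frac{n}{4k_s}+Ks^5k_s.
\end{equation}
\end{prop}

\begin{proof}
Fix $s$, and write $k=k_s$ and $p=\frac1{2k}$. The excursions from a site $x$ are independent, and by gambler's ruin each is a $k$-excursion with probability $p$. Let $M_j^x$ be the number of $k$-excursions among the first $j$, minus $pj$. Then $(M_j^x)_{j\ge0}$ is a martingale for the filtration that at stage $j$ reveals the walk up to its $(j+1)$-st visit to $x$. Since $L(x,n)\le j$ exactly when this visit comes after time $n$, the local time $L(x,n)$ is a bounded stopping time. Put
$$M(x,n)=\max_{0\le j\le L(x,n)}|M_j^x|.$$
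Doob's $L^2$ inequality and optional stopping give
$$\E\sum_xM(x,n)^2\le4p\sum_x\E L(x,n)=4p(n+1)\le\frac{4n}{k}.$$

If $x$ is visited by time $n$, then $T(k,x,n)-pL(x,n)=M^x_{L(x,n)-1}-p$. Otherwise $T(k,x,n)$, $L(x,n)$ and $M(x,n)$ all vanish. So the left side of \eqref{eq:key} is at most
$$Y_s(n)=2R_n+L(n)+\sum_xM(x,n),$$
which is non-decreasing in $n$. The last sum has at most $R_n$ nonzero terms. By Cauchy--Schwarz and Proposition~\ref{prop:classical}(1), for $n\ge k^2$,
$$\E Y_s(n)\lesssim\sqrt n+\sqrt{\E R_n\cdot\frac nk}\lesssim\frac nk\left(\frac{k^2}{n}\right)^{1/4}.$$

Now take an integer $K\ge1$, and let $n_{s,i}=2^iKs^5k_s^2$ for $i\ge0$. By Markov's inequality,
$$\Pr\left(\exists s,i:\ Y_s(n_{s,i})>\frac{n_{s,i}}{8k_s}\right)\lesssim\sum_{s\ge1}\sum_{i\ge0}(2^iKs^5)^{-1/4}\lesssim K^{-1/4}.$$
Hence almost surely there is a $K$ for which this event fails. Given $s$ and $n$, the least $n_{s,i}\ge n$ is at most $2n+Ks^5k_s^2$, and so
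\[
Y_s(n)\le Y_s(n_{s,i})\le\frac{n_{s,i}}{8k_s}\le\frac{n}{4k_s}+Ks^5k_s.\qedhere
\]
\end{proof}

\section{Bounds on the distance}\label{sec:distance}

By \eqref{eq:g}, Theorem~\ref{thm:compare} follows from Propositions~\ref{prop:upper} and~\ref{prop:lower} below. In both proofs we condition on the trajectory $S$. We may assume that $R_n$ and $L(n)$ tend to infinity and satisfy Proposition~\ref{prop:classical}(2), and that \eqref{eq:key} holds with the same $K$ for both sequences $(k_s)$ and $(h_s)$.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
Almost surely, $|W_n|\lesssim R_n\,g(n/R_n)$ for all large $n$.
\end{prop}

\begin{proof}
Write $R=R_n$, and let $s_0$ be the last layer with $k_{s_0}\le R$. Fix $1\le s\le s_0$, and write $k=k_s$ and $h=h_s$, so that $k\le3h\le k+2$.

As in \cite{BZ,AB}, we pass to shorter excursions. Let $I=[z,z+h-1]$ belong to $\mathcal I_s$. For $x\in I$ and $y\in[z-h+1,z]$ we have $[y-h,y]\subseteq[x-k,x]$. Every $k$-excursion from $x$ then contains an $h$-excursion from $y$, so $T(k,x,n)\le T(h,y,n)$. Average over the $h$ values of $y$, sum over $I$, and apply \eqref{eq:key} to the sequence $(h_s)$. This gives
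$$k\sum_{I\in\mathcal I_s}\max_{x\in I}T(k,x,n)\le3\sum_{y\in\Z}T(h,y,n)\lesssim\frac nk+Ks^5k.$$
The nontrivial lamps of layer $s$ lie in an interval of $R+k\le2R$ sites, which meets $\lesssim R/k$ members of $\mathcal I_s$. By \eqref{eq:lamp-upper},
$$E_s(n)\lesssim\min\set{Rl_s,\ R+\frac n{k_s}+Ks^5k_s}.$$
Summing over $s$, Proposition~\ref{prop:metric} and \eqref{eq:g} yield
$$|W_n|\lesssim R\,g(n/R)+s_0R+Ks_0^5k_{s_0}.$$

It remains to absorb the last two terms. If there are finitely many layers, they are $\lesssim R$ for large $n$, and we are done since $g\ge1$. Otherwise $s_0\to\infty$, and their sum is at most $2Ks_0^5R$. Put $r=\floor{s_0/3}$. Since $k_{2r}\le2^{-r}R$, for large $n$ the bound \eqref{eq:key} in layer $2r$ gives $R\le\frac{n}{4k_{2r}}+\frac R2$. Thus $n/R\ge k_{2r}\ge2^rk_r$, and
$$g(n/R)\ge\min\set{l_r,2^r}\ge\min\set{m_0,2}^r,$$
which exceeds $2Ks_0^5$ for large $n$.
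\end{proof}

\subsection{Lower bound}
Following Revelle \cite{Re} and Amir and Blachar \cite{AB}, we estimate each lamp separately and then use independence. The next proof uses the fact that the speed of a symmetric walk is almost monotone; compare \cite[Lemma 4.1]{LP}.

\begin{lem}\label{lem:lamp}
There is a constant $c_1>0$ such that for all $s,n\ge1$, all $x\in\Z$ and all real $0<\theta\le l_s$,
$$\E\left[\min\set{\frac{|F_s(x,n)|}{\theta},1}\,\middle|\,S\right]\ge c_1\min\set{\frac{T(k_s,x,n)}{\theta},1}.$$
\end{lem}

\begin{proof}
We work conditionally on $S$ and drop $s,x,n$ from the notation. Assume $T\ge1$, and put $v=\min\set{T,l_s}$ and $t=\floor{\min\set{T,c_0l_s/2}}$. Write $X_T=X_tZ$, and let $X'$ be a copy of $X_t$ independent of $(X_t,Z)$. By symmetry of the steps, $(X_tZ)(X'Z)^{-1}$ has the law of $X_{2t}$. Hence $2\E|X_T|\ge\E|X_{2t}|\ge2\sigma t$, and \eqref{eq:lamp-law} gives $\E|F|\ge\sigma t-2$. Also $\E|F|\ge\frac12$, because $F$ has an independent factor that is uniform in $A(s)$. Together these give $\E|F|\gtrsim t+1\gtrsim v$.

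By \eqref{eq:lamp-upper}, $|F|\le Cv$ with $C=\max\set{5,C_0}$. So, by concavity and since $\theta\le l_s$,
$$\min\set{\frac{|F|}{\theta},1}\ge\frac{|F|}{Cv}\min\set{\frac{Cv}{\theta},1}\ge\frac{|F|}{Cv}\min\set{\frac T\theta,1}.$$
Taking expectations proves the lemma.
\end{proof}

\begin{prop}\label{prop:lower}
Almost surely, $|W_n|\gtrsim n\,g(L(n))/L(n)$ for all large~$n$.
\end{prop}

\begin{proof}
Write $u=L(n)$, and let $s=s(n)$ be the first layer attaining the maximum that defines $g(u)$. Since $u\to\infty$ and $l_1>l_0$, we have $s\ge1$ for large $n$. Moreover $u/k_s\ge l_{s-1}$, as otherwise layer $s-1$ would give a larger value.

We claim that $Ks^5k_s\le\frac n{8k_s}$ for all large $n$. Whenever this fails, \eqref{eq:key} gives
$$k_sl_{s-1}\le L(n)\le3Ks^5k_s.$$
As $l_s$ grows exponentially, this bounds $s$ in terms of $K$. Then $n<8Ks^5k_s^2$ is bounded too, which proves the claim.

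For large $n$, the claim and \eqref{eq:key} give
$$\sum_x\min\set{T(k_s,x,n),\frac{L(x,n)}{2k_s}}\ge\frac n{2k_s}-\frac n{4k_s}-\frac n{8k_s}=\frac n{8k_s}.$$
Multiplying by $k_s/u$, and using $L(x,n)\le u$ and $k_s/u\le1/g(u)$, we get
$$\sum_x\min\set{\frac{T(k_s,x,n)}{g(u)},1}\ge\frac n{8u}.$$

Given $S$, the variables $\xi_x=\min\set{|F_s(x,n)|/g(u),1}$ are independent and lie in $[0,1]$. By Lemma~\ref{lem:lamp} with $\theta=g(u)\le l_s$, their sum has mean at least $c_1n/(8u)$. Chernoff's inequality gives
$$\Pr\left(\sum_x\xi_x<\frac{c_1n}{16u}\,\middle|\,S\right)\le\exp\left(-\frac{c_1n}{64u}\right).$$
This is summable in $n$, because $u\lesssim\psi_+(n)$. By the Borel--Cantelli lemma and \eqref{eq:metric-lower}, almost surely for all large $n$,
\[
|W_n|\ge g(u)\sum_x\xi_x\ge\frac{c_1}{16}\cdot\frac{n\,g(u)}{u}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

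\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two denominators in the theorem are
$$n\varphi(\psi_-(n))=\log\log n\,f\left(\frac n{\log\log n}\right),\qquad n\varphi(\psi_+(n))=\frac{f(n\log\log n)}{\log\log n}.$$
Since $f$ is admissible, $\varphi(u)$ is non-increasing and $u\varphi(u)$ is non-decreasing. So for $u,v,C\ge1$, the inequality $u\le Cv$ implies $\varphi(u)\ge\varphi(Cv)\ge\varphi(v)/C$. Note also that $\psi_+(n)\psi_-(n)=n$.

We now insert Proposition~\ref{prop:classical} into Theorem~\ref{thm:compare}. Almost surely, for all large $n$ we have $L(n)\lesssim\psi_+(n)$ and $n/R_n\gtrsim\psi_-(n)$, and hence
$$n\varphi(\psi_+(n))\lesssim|W_n|\lesssim n\varphi(\psi_-(n)).$$
Thus the $\liminf$ is positive and the $\limsup$ is finite.

For infinitely many $n$ we have $L(n)\lesssim\psi_-(n)$. At such times $|W_n|\gtrsim n\varphi(\psi_-(n))$, so the $\limsup$ is positive. Likewise, for infinitely many $n$ we have $n/R_n\gtrsim\psi_+(n)$. At such times $|W_n|\lesssim n\varphi(\psi_+(n))$, so the $\liminf$ is finite.
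\end{proof}

\appendix

\section{On the maximal local time}\label{app}

We prove Proposition~\ref{prop:classical} for $Z_n=L(n)$. These facts are not new: parts (2) and (3) are Kesten's laws \cite{Ke} without their constants, and the branching structure used for (1) goes back to Harris \cite{Ha} and Knight \cite{Kn}. We use repeatedly that if a path is cut into pieces, its maximal local time is at most the sum of those of the pieces.

\begin{proof}[Proof of (1)]
Generate the walk by giving each site its own sequence of fair coin tosses, one for each departure. Let $H$ be the hitting time of $r=\ceil{2\sqrt n}$, and let $D_x$ count the steps from $x$ to $x-1$ up to time $H$, so that $D_r=0$. Up to time $H$, a site $x<r$ is left $D_{x+1}+1_{x\ge0}$ times to the right, and the last departure from it, if any, is to the right. So $D_x$ is the number of left tosses at $x$ made before that many right tosses have appeared. By induction, $D_{x+1},\dots,D_r$ depend only on the tosses at sites larger than $x$, and therefore
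$$\E[D_x\mid D_{x+1},\dots,D_r]=D_{x+1}+1_{x\ge0}.$$
Thus $D_r,D_{r-1},\dots$ is a nonnegative submartingale with means at most $r$. The maximal inequalities of Doob and Kolmogorov give
$$\Pr\left(\max_xD_x\ge4r\right)\le\frac14,\qquad\Pr(H\le n)\le\frac n{r^2}\le\frac14.$$
Outside these two events, $L(x,n)\le D_x+D_{x+1}+1<8r$ at every visited site. So $\Pr(L(n)\ge8r)\le\frac12$. Restarting the walk when its maximal local time reaches $8r,16r,\dots$, we get $\Pr(L(n)\ge8rj)\le2^{-j}$ for all integers $j\ge1$. Consequently there is $c>0$ such that for all $n\ge1$,
\begin{equation}\label{eq:exp}
\E\exp\left(cL(n)/\sqrt n\right)\le e.
\end{equation}
In particular, $\E L(n)\lesssim\sqrt n$.
\end{proof}

\begin{proof}[Proof of (2)]
Cover $[0,n]$ by $N=\ceil{\log\log n}$ consecutive pieces of length $m=\ceil{n/N}$. Their maximal local times are independent, so \eqref{eq:exp} gives
$$\Pr\left(cL(n)\ge3N\sqrt m\right)\le e^{N-3N}\le(\log n)^{-2}.$$
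Here $N\sqrt m\simeq\psi_+(n)$. The claim follows from the Borel--Cantelli lemma along powers of $2$, since $L(n)$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of (3)]
Call a piece of length $m$ \textbf{good} if it ends at least $\sqrt m$ to the right of its start, and its range and maximal local time are at most $C\sqrt m$. By the central limit theorem, $\Pr(S_m\ge\sqrt m)\to0.158\ldots>e^{-2}$. By (1) and Markov's inequality, we can fix $C$ so that for large $m$ a piece is good with probability at least $e^{-2}$. In a run of consecutive good pieces of length $m$, each site is visited by at most $2C+1$ pieces. So the maximal local time of the whole run is $\lesssim\sqrt m$.

Divide time into consecutive blocks, where block $i$ consists of $\floor{\frac12\log i}$ pieces of length $m_i=i^i$ and ends at time $n_i$. For large $i$, all pieces of block $i$ are good with probability at least $1/i$. The blocks are independent, so almost surely this happens for infinitely many $i$. For large $i$ we have $n_i\simeq m_i\log i$ and $\log\log n_i\simeq\log i$, and also $m_{i-1}\le m_i/i$. Applying (2) at time $n_{i-1}$, we conclude that for infinitely many $i$,
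\[
L(n_i)\lesssim\sqrt{m_{i-1}}\,\log i+\sqrt{m_i}\lesssim\sqrt{m_i}\simeq\psi_-(n_i).\qedhere
\]
\end{proof}

\end{document}
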